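# Short proofs of the matching bounds for learning spherical multi-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latourelle-Vigeant and Misiakiewicz gave statistical-query and low-degree lower bounds for spherical multi-index models, and a matching sample bound for harmonic tensor unfolding. We give short elementary proofs of both halves, in wider parameter ranges. Laplace's integral formula replaces hypercontractivity on the orthogonal group. One observation replaces the matrix concentration machinery: identifying Gaussian variables can only increase trace moments, and a suitable identification turns the noise into a Kronecker product. We also show that the printed upper bound omits a necessary conditioning factor, which we make explicit.

## 1. Setting and results

The main result of [LM] is a pair of matching bounds, its Theorems 1 and 3. They are Theorems A and B below. Theorems 2 and 4 of [LM] iterate these bounds and are treated in Section 6.

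**Notation.** We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. For a random matrix or scalar, $\|Y\|_q=(\mathbb E\|Y\|^q)^{1/q}$. For a random tensor, $\|\xi\|_{L^2}^2=\mathbb E|\xi|^2$. A prime on a random object denotes an independent copy. The distance between two subspaces is the operator norm of the difference of their projectors.

The index $s$ is fixed. Constants in $\lesssim$ depend only on $s$, on the fixed integers $\ell$ or $p$ in the statements, and on the constants in the hypotheses. Except in Theorem A(a), $d$ exceeds such a constant.

**Harmonics.** Let $\mathcal T_\ell$ be the space of traceless symmetric tensors of order $\ell$ on $\mathbb R^d$. Let $N_\ell\le d^\ell$ be its dimension and $P_{\rm tf}$ the projector onto it. Let $H_\ell(z)$ be the positive multiple of $P_{\rm tf}z^{\otimes\ell}$ of norm $\sqrt{N_\ell}$. We use two textbook facts [F].

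- The map $A\mapsto\langle A,H_\ell(\cdot)\rangle$ is an $O(d)$-equivariant isometry from $\mathcal T_\ell$ onto the spherical harmonics of degree $\ell$. These spaces decompose $L^2(S^{d-1})$ orthogonally.
- (Schur orthogonality.) For Haar-distributed $g\in O(d)$, $A,B\in\mathcal T_\ell$ and $C,D\in\mathcal T_k$,
$$\mathbb E\langle gA,B\rangle\langle gC,D\rangle=\delta_{\ell k}\langle A,C\rangle\langle B,D\rangle/N_\ell .$$

**The model.** Let $W\in\mathbb R^{d\times s}$ be an orthonormal frame and let $z$ be uniform on $S^{d-1}$. The conditional law of the label $y$ depends on $z$ only through $W^\top z$, and may depend on $d$. Put
$$\xi_\ell=\mathbb E[H_\ell(z)\mid y],\qquad \Gamma_\ell=\mathbb E\,\xi_\ell\otimes\xi_\ell,\qquad \lambda_\ell=\operatorname{tr}\Gamma_\ell ,$$
where $\Gamma_\ell$ is read as an operator on $\mathcal T_\ell$.

### The lower bounds

Let $P_g$ be the law of $(y,gz)$, which is the model with frame $gW$. Let $P_0$ be the product of its marginals. For $n$ samples, put $R=\mathbb E_g\prod_i\frac{dP_g}{dP_0}(y_i,z_i)$. Let $R_{\le D}$ be the projection of $R$ in $L^2(P_0^{\otimes n})$ onto functions of degree at most $D$ in $(z_1,\dots,z_n)$. Define
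$$\mathsf Q=\inf_{\ell\ge1}\frac{N_\ell}{\|\Gamma_\ell\|},\qquad \mathsf S=\inf_{\ell\ge1}\frac{\sqrt{N_\ell}}{|\Gamma_\ell|}.$$

**Theorem A.** *Assume $dP_g/dP_0\in L^2(P_0)$.*

*(a) If an algorithm distinguishes $P_0$ from all $P_g$ using $q$ statistical queries with values in $[-1,1]$ and tolerance $\tau$, then $q/\tau^2\ge\mathsf Q$.*

*(b) Let $d\to\infty$ with $\mathsf S=O(d^{p/2})$ for an integer $p\ge1$. If*
$$D\le d/(256s^6)\quad\text{and}\quad n=o\big(\mathsf S/D^{\max(p/2-1,\,0)}\big),$$
*then $\|R_{\le D}\|_{L^2}\to1$.*

Part (b) strengthens [LM, Theorem 1(b)], which requires $D=o(d^{1/(p+2)})$ and $n=o(\mathsf S/D^{9p/2-1})$.

### The upper bound

Fix $\ell\ge1$ with $\lambda_\ell>0$, and drop the subscript from $H,\xi,\lambda$. Fix a shape $a+b=\ell$ with $1\le a\le b$, or $(a,b)=(1,0)$. In matrix products, a tensor stands for its $d^a\times d^b$ unfolding.

For an operator $\mathcal C$ on a tensor power of $\mathbb R^d$, let $\mathcal C_{[j]}$ be its partial trace over all but the first $j$ factors. Thus $(A\otimes B)_{[a]}=AB^\top$. Partial traces preserve the semidefinite order and do not increase the trace norm.

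There is a unique symmetric tensor $\zeta(y)$ on $\mathbb R^s$ with $\xi=P_{\rm tf}W^{\otimes\ell}\zeta$ (see Section 5). Let $\mu_1\ge\mu_2\ge\cdots$ and $V_1,V_2,\dots$ be the eigenvalues, padded with zeros, and the eigentensors of $\mathbb E\,\zeta\otimes\zeta$. The hypotheses of [LM], with constants $c_\mu,c_K,B_K,m_K$, are:

- **(G)** For some $r$ and some $\gamma>1$, we have $\mu_r\ge c_\mu\mu_1$ and $\mu_{r+1}\le c_\mu\mu_1/\gamma$.
- **(K)** The kernel $K(y,y')=\sum_{j\le m_K}f_j(y)f_j(y')$ satisfies $|K|\le B_K$, and for every symmetric $V$,
$$\mathbb E\,K(y,y')\langle V,\zeta\rangle\langle V,\zeta'\rangle\ge c_K\,\mathbb E\langle V,\zeta\rangle^2 .$$

([LM] prints "traceless symmetric $V$" here. Its proof uses all symmetric $V$, and the traceless version is vacuous when $s=1<\ell$.)

Let $\Pi$ be the projector onto the span of $W^{\otimes\ell}V_1,\dots,W^{\otimes\ell}V_r$. This is the tensor $Z_0$ of [LM]. The target is $U_0=\operatorname{range}\Pi_{[1]}\subseteq\operatorname{span}W$. Put $t=\operatorname{rank}\Pi_{[a]}$ and $s_0=\dim U_0$. Let $\kappa$ be the minimum of $1$ and the nonzero eigenvalues of $\Pi_{[1]}$ and $\Pi_{[a]}$.

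**Algorithm** [LM].

1. Let $\widehat M$ be the average of $K(y_i,y_j)H(z_i)H(z_j)^\top$, over all pairs $(i,j)$ if $a=b$ and over pairs $i\ne j$ otherwise.
2. Let $\widehat P$ project onto the top $t$ eigenvectors of $\widehat M$.
3. Output the span $\widehat U$ of the top $s_0$ eigenvectors of $\widehat P_{[1]}$.

**Theorem B.** *Assume (G) and (K), and put*
$$d_*=d^{\max(\ell/2,\,1)},\qquad \eta=\sqrt{\frac{d_*}{n\lambda}}+\frac1{\sqrt\gamma}+\frac1{\sqrt d}.$$
*For every $n\ge2$, with probability at least $1-\exp(-d^{1/(3\ell)})$,*
$$\operatorname{dist}(\widehat U,U_0)\lesssim\kappa^{-2}\eta .$$
*On the same event, the algorithm run with both ranks equal to $1$ returns a unit vector within $O(\eta)$ of $U_0$, whatever $\kappa$ is. The constants do not depend on $\gamma$.*

Theorem 3 of [LM] states the first bound for $C\le\gamma\le\sqrt d$ and $n\le e^{d^c}$, without the factor $\kappa^{-2}$. Its proof asserts that $\kappa\gtrsim1$ by compactness. That assertion is false, and so is the printed theorem: Section 7 gives a counterexample. Whenever $\kappa\gtrsim1$, Theorem B contains the printed statement. This includes $s=1$, $\ell=1$, and every family in which $V_1,\dots,V_r$ do not vary with $d$.

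### Earlier proofs, and what is new

Tensor unfolding is due to Montanari and Richard [MR]. Matching bounds were obtained for Gaussian single-index models in [DPLB], for spherical single-index models in [JKMS], and for Gaussian multi-index models in [DLB], which introduced the kernel U-statistic. To my knowledge, [LM] is the only earlier treatment of the general case.

| Step | Tools in [LM] | Here |
|---|---|---|
| Low-degree bound | Hypercontractivity on $O(d)$, via curvature, Gross's theorem and Casimir eigenvalues | Lemma 1 |
| Unfolding with $a<b$ | Tail decoupling, spherical hypercontractivity, free-probability bounds [BBvH], universality [BvH] | Lemmas 2–4 |
| Unfolding with $a=b$ | A product formula for harmonic tensors, [BBvH], [BvH], a heavy-tailed covariance theorem [GLPT] | The same Lemmas 2–4 |

There are now simpler routes to general inequalities of this kind [T, BKNPW]. Substituting them into [LM] would simplify the cited tools but leave the work of applying them. Norms of Gaussian models like the one in Lemma 4 have been bounded by diagrammatic and combinatorial moment computations [AHH], and by iterating the inequality of [BBvH] in [BLNvH].

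The proofs below use no matrix concentration theorem, no hypercontractivity theorem and no enumeration of pairings. The new steps are the use of Laplace's formula in both halves, the Gaussian comparison of Lemma 2, and the Kronecker identification of Lemma 4. The statistical-query argument and the outline of the perturbation steps follow [LM]. Symmetrization, nets and decoupling by a random subset are standard [V].

## 2. Laplace's formula

Let $\widetilde W$ be an orthonormal $s$-frame orthogonal to $W$, and put $Z=W+i\widetilde W$. Then $Z^\top Z=0$ and $W^\top Z=I$. So for every symmetric tensor $B$ on $\mathbb R^s$, the tensor $Z^{\otimes\ell}B$ is symmetric and traceless, and $(W^\top)^{\otimes\ell}Z^{\otimes\ell}B=B$.

Let $\mathcal T_\ell^W$ be the subspace of $\mathcal T_\ell$ fixed by the stabilizer of $W$ in $O(d)$. For $s=1$, the next lemma is Laplace's classical integral for Gegenbauer polynomials.

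**Lemma 1.** *Let $\widetilde W$ be uniformly random. Every $A\in\mathcal T^W_\ell$ satisfies*
$$A=\mathbb E\,Z^{\otimes\ell}A_W,\qquad A_W:=(W^\top)^{\otimes\ell}A .$$
*In particular, $\dim\mathcal T_\ell^W\le\dim\operatorname{Sym}_\ell(\mathbb R^s)\le s^\ell$.*

*Proof.* The right side is real, by the symmetry $\widetilde W\to-\widetilde W$. The difference of the two sides lies in $\mathcal T_\ell^W$, and its harmonic polynomial vanishes on $\operatorname{span}W$. In coordinates $(u,v)\in\operatorname{span}W\oplus W^\perp$, invariance forces this polynomial to have the form $\sum_{j\ge1}|v|^{2j}p_j(u)$.

If $p_j$ were the first nonzero coefficient, the part of the Laplacian of lowest degree in $v$ would be $2j(2j+d-s-2)|v|^{2j-2}p_j(u)\ne0$. Hence the polynomial is zero. ∎

For $h$ in the stabilizer, $(y,hz)$ has the law of $(y,z)$. So $\xi_\ell\in\mathcal T_\ell^W$ almost surely, and $\Gamma_\ell$ has rank at most $s^\ell$. Jensen's inequality gives $\Gamma_\ell\preceq I$. Therefore
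$$\lambda_\ell\le s^\ell,\qquad \lambda_\ell\le s^{\ell/2}|\Gamma_\ell|\le (sd)^{\ell/2}/\mathsf S. \tag{1}$$

## 3. Proof of Theorem A

The likelihood ratio has the expansion $dP_g/dP_0=\sum_{\ell\ge0}\langle g\xi_\ell(y),H_\ell(z)\rangle$, with $\xi_0=1$.

**(a)** Expand a query as $\phi=\sum_\ell\langle\alpha_\ell(y),H_\ell(z)\rangle$, so that $\sum_\ell\mathbb E|\alpha_\ell|^2\le1$. By Cauchy–Schwarz, $|\mathbb E f\xi_\ell|^2\le\|\Gamma_\ell\|\,\mathbb Ef^2$ for every scalar $f(y)$. Use Schur orthogonality, and apply this inequality to each coordinate of $\alpha_\ell$:
$$\mathbb E_g(P_g\phi-P_0\phi)^2=\sum_{\ell\ge1}\frac{|\mathbb E\,\xi_\ell\otimes\alpha_\ell|^2}{N_\ell}\le\sum_{\ell\ge1}\frac{\|\Gamma_\ell\|}{N_\ell}\,\mathbb E|\alpha_\ell|^2\le\frac1{\mathsf Q}.$$
Answer every query with $P_0\phi$. If $q/\tau^2<\mathsf Q$, Markov's inequality and a union bound give a $g$ for which all $q$ answers are also valid under $P_g$. The algorithm then fails.

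**(b)** Put $F_\ell(g)=\mathbb E_y\langle g\xi_\ell,\xi_\ell\rangle$. By orthogonality of the harmonics,
$$\|R_{\le D}\|_{L^2}^2=\sum_{\ell_1+\dots+\ell_n\le D}\mathbb E_g\prod_iF_{\ell_i}(g).$$
Apply Lemma 1 to both copies of $\xi_\ell$, with independent $Z,Z'$. Since $|A_W|\le|A|$,
$$|F_\ell(g)|\le\lambda_\ell\,\mathbb E_{Z,Z'}X^\ell,\qquad X=\|Z'^\top gZ\|.$$

The variable $X$ is at most a sum of $4s^2$ terms $|\langle u,gv\rangle|$ with unit vectors $u,v$ independent of $g$. Each is distributed as $|\langle e_1,z\rangle|$, and $\mathbb E\langle e_1,z\rangle^{2k}\le(2k-1)!!/d^k\le(k/d)^k$. Hence $\|X\|_L\le t_L/2$ for integers $L\ge1$, where $t_L=8s^2\sqrt{L/d}$. If $\sum_i\ell_i=L$, Hölder's inequality gives
$$\mathbb E_g\prod_i|F_{\ell_i}(g)|\le\mathbb EX^L\prod_i\lambda_{\ell_i}\le2^{-L}\prod_i\lambda_{\ell_i}t_L^{\ell_i}.$$
With $\Lambda(x)=\sum_{\ell\ge1}\lambda_\ell x^\ell$, summation yields
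$$\|R_{\le D}\|_{L^2}^2-1\le\sum_{L=1}^D2^{-L}\big((1+\Lambda(t_L))^n-1\big).$$

The bound on $D$ ensures $st_L\le1/2$. Use the second estimate in (1) for $\ell\le p$ and the first for $\ell>p$:
$$\Lambda(t_L)\lesssim L^{p/2}/\mathsf S+(L/d)^{p/2}\lesssim L^{p/2}/\mathsf S .$$
So $n\Lambda(t_L)\le\varepsilon L$ for all $L\le D$, with $\varepsilon\to0$. Finally, $\sum_{L\ge1}2^{-L}(e^{\varepsilon L}-1)\to0$. ∎

## 4. Concentration

In this section $(y_i,z_i)$ are any i.i.d. pairs with $z_i$ uniform; the multi-index structure is not used. Assume $n\ge d_*$. Let $q$ be the largest even integer not exceeding $d^{1/(2\ell)}$, so that $d^{1/q}\lesssim1$ and $q/2\ge d^{1/(3\ell)}$. We compare the noise with
$$X=\sum_{i=1}^n x_i^1\otimes\cdots\otimes x_i^\ell,$$
where all the $x_i^j$ are independent standard Gaussian vectors in $\mathbb R^d$.

**Lemma 2 (comparison).** *Let $|f|\le1$ and $Y_i=f(y_i)H(z_i)-\mathbb Ef(y)H(z)$. For every seminorm $\Phi$ and every $I\subseteq[n]$,*
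$$\Big\|\Phi\Big(\sum_{i\in I}Y_i\Big)\Big\|_q\lesssim\|\Phi(X)\|_q .$$

*Proof.* Call $\psi=x+ix'$, with $x$ standard Gaussian, a complex Gaussian vector. We first couple $z$ with independent complex Gaussian vectors $\psi^1,\dots,\psi^\ell$ so that
$$H(z)=c\,\mathbb E[\psi^1\otimes\cdots\otimes\psi^\ell\mid z],\qquad c\in\mathbb R,\quad |c|\lesssim1. \tag{2}$$
The coupling has three steps. The first two use the fact that a polynomial in $e^{i\theta}$ averages to its constant term.

*Step 1.* Write $\psi^j=\psi/\sqrt\ell+h^j$, where $\psi=\sum_j\psi^j/\sqrt\ell$ is again complex Gaussian. The family $(h^j)$ is independent of $\psi$, and its law is invariant under a common phase. Hence $\mathbb E[\psi^1\otimes\cdots\otimes\psi^\ell\mid\psi]=\ell^{-\ell/2}\psi^{\otimes\ell}$.

*Step 2.* The singular value decomposition of the $d\times2$ matrix $(\operatorname{Re}\psi,\operatorname{Im}\psi)$ gives $\psi=e^{i\theta}(\alpha u+i\beta v)$, with $\alpha,\beta\ge0$ and $u,v$ orthonormal. The law of $\psi$ is invariant under $O(d)$ and under phases. So we may take $(u,v)$, $\theta$ and $(\alpha,\beta)$ independent, with the first two uniform. Then $w=e^{i\theta}(u+iv)$ is independent of $(\theta,\alpha,\beta)$, and
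$$\psi=\tfrac{\alpha+\beta}2\,w+\tfrac{\alpha-\beta}2\,e^{2i\theta}\,\bar w .$$
Hence $\mathbb E[\psi^{\otimes\ell}\mid w]=c_1w^{\otimes\ell}$, where $c_1=\mathbb E(\frac{\alpha+\beta}2)^\ell\ge\mathbb E(|\psi|/2)^\ell\gtrsim d^{\ell/2}$.

*Step 3.* The real and imaginary parts of $w$ form a uniform orthonormal pair. Put $z=\operatorname{Re}w$. Lemma 1 with the one-vector frame $z$ gives $H(z)=c_2\,\mathbb E[w^{\otimes\ell}\mid z]$. Here $c_2=\langle H(z),z^{\otimes\ell}\rangle$ is a constant of size at most $\sqrt{N_\ell}\le d^{\ell/2}$. This proves (2).

Now let $\epsilon_i$ be independent random signs. Symmetrization bounds the left side of the lemma by $2\|\Phi(\sum_i\epsilon_ia_iH(z_i))\|_q$, where $a_i=f(y_i)1_{i\in I}$. Given the data, the $q$-th moment is convex in $(a_i)\in[-1,1]^n$ and takes the same value at every vertex. So we may replace each $a_i$ by $1$.

By (2) and Jensen's inequality, the result is at most
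$$2|c|\,\Big\|\Phi\Big(\operatorname{Re}\sum_i\epsilon_i\,\psi_i^1\otimes\cdots\otimes\psi_i^\ell\Big)\Big\|_q .$$
This real part is a sum of $2^{\ell-1}$ tensors, each distributed as $X$. ∎

The only random matrix estimate we need is the following standard net bound.

**Lemma 3.** *Let $G,G'$ be independent standard Gaussian $p\times m$ matrices with $p\ge q$, and let $A$ be a fixed $m\times m$ matrix. Then*
$$\|GAG'^\top\|_q\lesssim\sqrt p\,|A|+p\|A\|.$$

*Proof.* Call the right side $\rho$, and put $\theta=p/(2\rho)$. Then $\theta\|A\|\le1/2$ and $\theta^2|A|^2\le p/4$. Let $\sigma_j$ be the singular values of $A$. For unit vectors $u,v$,
$$\mathbb E\exp(\theta\,u^\top GAG'^\top v)=\prod_j(1-\theta^2\sigma_j^2)^{-1/2}\le e^{\theta^2|A|^2}\le e^{p/4}.$$
The operator norm is at most twice the maximum over $u,v$ in a $1/4$-net of size at most $9^p$. So $T=\|GAG'^\top\|/(4\rho)$ satisfies $\mathbb ET^p\le\mathbb Ee^{pT}\le(81e^{1/4})^p$. ∎

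The next lemma is the heart of the proof.

**Lemma 4.** *For every fixed $d^a\times d^b$ matrix $\Theta$:*

1. *$\|XX'^\top\|_q\lesssim nd_*$;*
2. *$\|X\|_q\lesssim\sqrt{nd_*}$ if $a\ge b$;*
3. *$\|X\Theta^\top\|_q\lesssim\sqrt{nd_*}\,|\Theta|$.*

*Proof.* If $\ell=1$, then $X/\sqrt n$ is a standard Gaussian vector. Its norm has $q$-th moment at most $(2d)^{q/2}$, and all three claims follow. Assume from now on that $1\le a\le b$, so that $n\ge d^a$.

*Identifying variables increases moments.* A standard Gaussian scalar satisfies $\mathbb Ex^{j+k}\ge\mathbb Ex^j\,\mathbb Ex^k\ge0$. Consider a polynomial with nonnegative coefficients in independent standard Gaussians. Its expectation cannot decrease if we add monomials with nonnegative coefficients, or if we set some of its variables equal to one another.

For $Y=X$ or $Y=XX'^\top$, the trace $\operatorname{tr}(YY^\top)^{q/2}$ is such a polynomial. So if $\widetilde Y$ arises by adding summands to $X$ and $X'$ and then identifying variables,
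$$\mathbb E\|Y\|^q\le\mathbb E\operatorname{tr}(YY^\top)^{q/2}\le\mathbb E\operatorname{tr}(\widetilde Y\widetilde Y^\top)^{q/2}\le d^a\,\mathbb E\|\widetilde Y\|^q .$$
Hence $\|Y\|_q\lesssim\|\widetilde Y\|_q$.

*The identification.* Split the $b$ column positions into $a$ consecutive nonempty blocks, one for each row position. If block $j$ has $k_j$ positions, put
$$\nu_j=\lceil n^{1/(ak_j)}\rceil,\qquad m_j=\nu_j^{k_j}.$$
Then $\nu_j\ge q$, $m_j\ge d$ and $n\le\prod_jm_j\lesssim n$.

Enlarge $X$ to $\prod_jm_j$ summands. Label them by tuples $i=(i_1,\dots,i_b)$, with $i_u\in[\nu_j]$ for $u$ in block $j$. Now identify Gaussian vectors so that:

- the vector in column position $u$ depends only on $i_u$;
- the vector in row position $j$ depends only on the $i_u$ with $u$ in block $j$.

The sum over $i$ then factors as a Kronecker product of independent matrices:
$$\widetilde X=X_1\otimes\cdots\otimes X_a .$$
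Dropping the subscript on $k_j,\nu_j,m_j$, each factor has the form
$$X_j=G_0\,(G_1\otimes\cdots\otimes G_k)^\top .$$
Here $G_0$ is $d\times m$, the matrices $G_1,\dots,G_k$ are $d\times\nu$, and all are independent standard Gaussian. Treat $X'$ in the same way, keeping it independent. Operator and Frobenius norms multiply over Kronecker factors, and moments multiply over independent factors. So it suffices to bound one factor.

*Claim 2.* Here $a=b$ and $k=1$. Lemma 3 with $A=I_m$ gives $\|X_j\|_q\lesssim\sqrt{dm}+d\lesssim\sqrt{dm}$. The product over $j$ is $\lesssim\sqrt{nd^a}$.

*Claim 1.* We have $X_jX_j'^\top=G_0AG_0'^\top$ with $A=\bigotimes_{u=1}^kG_u^\top G_u'$. By Lemma 3 with $p=\nu$,
$$\|G_u^\top G_u'\|_q\lesssim\sqrt{\nu\max(\nu,d)} .$$
This matrix has rank at most $\min(\nu,d)$, so its Frobenius norm is $\lesssim\nu\sqrt d$ in $L^q$. Since $m\ge d$, it follows that
$$\big\||A|\big\|_q\lesssim md^{k/2},\qquad \|A\|_q\lesssim\max(m,\sqrt m\,d^{k/2})\le md^{(k-1)/2}.$$
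Lemma 3, applied conditionally on $A$, gives $\|X_jX_j'^\top\|_q\lesssim md^{(k+1)/2}$. The product over $j$ is $\lesssim nd^{(a+b)/2}$.

*Claim 3.* For $a=b$ this follows from Claim 2. For $a<b$ a crude bound suffices. For fixed vectors $v_j$ and independent standard Gaussian scalars $x_j$, Minkowski's inequality gives $\|\,|\sum_jx_jv_j|\,\|_q\le\sqrt q\,(\sum_j|v_j|^2)^{1/2}$. Apply this once for each of the $\ell$ Gaussian families in which $X$ is linear. The entries of $X$ are uncorrelated with variance $n$, so
$$\|X\Theta^\top\|_q\le q^{\ell/2}\big(\mathbb E|X\Theta^\top|^2\big)^{1/2}=q^{\ell/2}\sqrt{nd^a}\,|\Theta| .$$
Finally, $q^{\ell/2}\le d^{1/4}$ and $a\le(\ell-1)/2$. ∎

**Proposition 5.** *Let $K$ be a positive semidefinite kernel of rank at most $m_K$ with $|K|\le B_K$, or an average of such kernels. Put $M=\mathbb E\,K(y,y')\,\xi\xi'^\top$. With probability at least $1-\exp(-d^{1/(3\ell)})$,*
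$$\|\widehat M-M\|\lesssim d_*/n+\sqrt{\lambda d_*/n}.$$

*Proof.* By Markov's inequality it suffices to prove this bound in $L^{q/2}$. By Minkowski's inequality we may take $K=f(y)f(y')$ with $|f|\le1$.

Put $\Theta=\mathbb Ef(y)H(z)=\mathbb Ef(y)\xi$, so that $|\Theta|\le\sqrt\lambda$ and $M=\Theta\Theta^\top$. With $Y_i$ as in Lemma 2, put $S_I=\sum_{i\in I}Y_i$ and $S=S_{[n]}$. Then
$$\widehat M-M=\frac{S\Theta^\top+\Theta S^\top}{n}+
\begin{cases}SS^\top/n^2,&a=b,\\[2pt] \sum_{i\ne j}Y_iY_j^\top/(n(n-1)),&a\ne b.\end{cases}$$
Lemmas 2 and 4 give $\|S\Theta^\top\|_q\lesssim\sqrt{nd_*\lambda}$. If $a=b$, they also give $\|SS^\top\|_{q/2}=\|S\|_q^2\lesssim nd_*$.

If $a\ne b$, write $\sum_{i\ne j}Y_iY_j^\top=4\,\mathbb E_I\,S_IS_{I^c}^\top$, where $I$ is a uniformly random subset of $[n]$. For fixed $I$ the two factors are independent, and the norm of the product is a seminorm in each. Two applications of Lemma 2 give
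$$\|S_IS_{I^c}^\top\|_q\lesssim\|XX'^\top\|_q\lesssim nd_* .\qquad∎$$

## 5. Proof of Theorem B

What remains is linear algebra. We use the following case of the Davis–Kahan bound. Let $A\succeq0$ have range projector $P$ and $k$-th eigenvalue at least $\sigma>0$. Let $\widehat P$ project onto the top $k$ eigenvectors of a symmetric matrix $\widehat A$. Then
$$\|(I-P)\widehat P\|\le2\|\widehat A-A\|/\sigma. \tag{3}$$
This is trivial if $\|\widehat A-A\|\ge\sigma/2$. Otherwise the selected eigenvalues exceed $\sigma/2$ by Weyl's inequality, and (3) follows from $(I-P)\widehat A\widehat P=(I-P)(\widehat A-A)\widehat P$. If $k=\operatorname{rank}A$, the left side of (3) equals $\|P-\widehat P\|$.

**Lemma 6.** *Suppose $\mathcal C=\Pi\mathcal C\Pi\succeq\sigma\Pi$ and $\|\widehat M-\mathcal C_{[a]}\|\le\varepsilon\sigma$. Then $\operatorname{dist}(\widehat U,U_0)\lesssim\varepsilon/\kappa^2$. With both ranks set to $1$, the output vector is within $O(\varepsilon)$ of $U_0$.*

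*Proof.* Let $P$ project onto the range of $\Pi_{[a]}$, and note that $r,t\le s^\ell$. Since $\sigma\Pi\preceq\mathcal C\preceq\|\mathcal C\|\Pi$, the matrix $\mathcal C_{[a]}$ has range projector $P$ and nonzero eigenvalues at least $\sigma\kappa$. By (3), $\|\widehat P-P\|\le2\varepsilon/\kappa$. Passing through the trace norm gives $\|\widehat P_{[1]}-P_{[1]}\|\le4t\varepsilon/\kappa$.

Next, $\Pi_{[a]}/r\preceq P\preceq\Pi_{[a]}/\kappa$. So $P_{[1]}$ has range $U_0$ and nonzero eigenvalues at least $\kappa/r$. A second use of (3) proves the first claim.

For the second claim, $\mathcal C_{[a]}$ has trace at least $\sigma$, so its top eigenvalue is at least $\sigma/t$. By (3), the top eigenvector of $\widehat M$ is within $O(\varepsilon)$ of a unit vector $v\in\operatorname{range}P$. The matrix $(v\otimes v)_{[1]}$ has trace $1$ and range inside $U_0$, so its top eigenvalue is at least $1/s$. Apply (3) again with $k=1$. ∎

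We next check that for every symmetric tensor $B$ on $\mathbb R^s$,
$$|W^{\otimes\ell}B-P_{\rm tf}W^{\otimes\ell}B|\lesssim d^{-1/2}|B|. \tag{4}$$
Choose $k=\lfloor d/s\rfloor-1$ frames $W_j$, orthogonal to $W$ and to one another. The tensors $(W+iW_j)^{\otimes\ell}B$ are symmetric and traceless. Their differences from $W^{\otimes\ell}B$ are pairwise orthogonal, with norm at most $2^{\ell/2}|B|$. So the real part of their average lies in $\mathcal T_\ell$, within $2^{\ell/2}|B|/\sqrt k$ of $W^{\otimes\ell}B$. This proves (4).

By (4), the map $B\mapsto P_{\rm tf}W^{\otimes\ell}B$ is injective. By the dimension bound in Lemma 1, it is onto $\mathcal T_\ell^W$. So $\zeta$ is well defined, and $\sum_j\mu_j=\mathbb E|\zeta|^2\asymp\lambda$.

Put
$$\xi_\circ=\Pi W^{\otimes\ell}\zeta,\qquad \mathcal C=\mathbb E\,K(y,y')\,\xi_\circ\otimes\xi_\circ' .$$
Hypothesis (G) gives $\mu_r\gtrsim\lambda$ and $\sum_{j>r}\mu_j\lesssim\lambda/\gamma$. Together with (4) and (K), this yields
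$$\|\xi_\circ\|_{L^2}\lesssim\sqrt\lambda,\qquad \|\xi-\xi_\circ\|_{L^2}\lesssim\eta\sqrt\lambda,\qquad \mathcal C=\Pi\mathcal C\Pi\succeq c_K\mu_r\Pi. \tag{5}$$
By Cauchy–Schwarz,
$$\|M-\mathcal C_{[a]}\|\le B_K\|\xi-\xi_\circ\|_{L^2}\big(\|\xi\|_{L^2}+\|\xi_\circ\|_{L^2}\big)\lesssim\lambda\eta. \tag{6}$$

We may assume $\eta\le s^{-\ell/2}$, since the theorem is otherwise trivial. Then $n\ge d_*$ by (1), and Proposition 5 gives $\|\widehat M-M\|\lesssim\lambda\eta$. Lemma 6 with $\sigma=c_K\mu_r\gtrsim\lambda$ completes the proof. ∎

## 6. Recovering the whole subspace

For a frame $U$ with $k$ columns, put $y_U=(y,U^\top z)$, and let $z_U$ be the normalized projection of $z$ onto $U^\perp$. The vector $z_U$ is uniform on the sphere of $U^\perp$ and independent of $U^\top z$. If $\operatorname{span}U\subsetneq\operatorname{span}W$, the *reduced model* $(y_U,z_U)$ is a multi-index model of dimension $d-k$ and index $s-k$.

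**Lower bounds.** Theorem 2 of [LM] concerns algorithms that solve the detection problem in every reduced model, each assumed to have a square-integrable likelihood ratio. It asserts the lower bounds with $\mathsf Q$ and $\mathsf S$ replaced by their suprema over $U$. Part (a) follows by applying Theorem A(a) to every $U$. Part (b) follows by applying Theorem A(b) to a $U$ that attains at least half the supremum.

**Upper bound.** Fix a sequence of degrees. Let $U^0=\emptyset$, and let $U^{j+1}$ extend $U^j$ by the target subspace of the model reduced by $U^j$, until $U^T$ spans $W$. Assume (G) and (K) for each of these models, and let $\eta_j$ be the corresponding value of $\eta$.

At stage $j$, the algorithm of [LM] reduces $n$ fresh samples by its current estimate $\widehat U=\widehat U^j$. It runs the one-step algorithm with the ranks of that stage and the kernel
$$\overline K=\mathbb E_h\,K(y_{\widehat Uh},y'_{\widehat Uh}),\qquad h\text{ Haar in }O(k),$$
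and appends the output to $\widehat U$.

Regard $\xi_U=\mathbb E[H(z_U)\mid y_U]$ as a tensor on $\mathbb R^d$. The stability hypothesis of [LM] provides a modulus of continuity $\varphi$ such that, for $U=U^j$ and every frame $V$ of the same size,
$$\|\xi_U-\xi_V\|_{L^2}\le\big(\|\xi_U\|_{L^2}+\|\xi_V\|_{L^2}\big)\,\varphi(\operatorname{dist}(U,V)),$$
$$\|K(y_U,y_U')-K(y_V,y_V')\|_{L^2}\le\varphi(|U-V|).$$

**Corollary C.** *Put $\delta_j=\operatorname{dist}(\widehat U^j,U^j)$. With probability at least $1-e^{-d^c}$, for all $j<T$,*
$$\delta_{j+1}\lesssim\eta_j+\delta_j+\varphi(\delta_j).$$
*The constants may also depend on $\varphi$ and on a lower bound for $\kappa$ at each stage. In particular, if $\varphi(x)\lesssim x^\alpha$ with $0<\alpha\le1$, then $\operatorname{dist}(\widehat U^T,W)\lesssim\max_j\eta_j^{\alpha^s}$.*

The last bound is the conclusion of [LM, Theorem 4]. That theorem is printed for arbitrary $\varphi$, but its proof also gives only a recursion through $\varphi$. We claim the power rate only for Hölder $\varphi$.

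*Proof.* Condition on the earlier samples and drop the index $j$. Let $\lambda,\Pi,\xi_\circ$ belong to the model reduced by $U$. We may assume that $\delta$ and $\eta$ are below a small constant. Stability and (5) then give
$$\|\xi_{\widehat U}\|_{L^2}\le3\sqrt\lambda,\qquad \|\xi_{\widehat U}-\xi_\circ\|_{L^2}\lesssim\sqrt\lambda\,(\eta+\varphi(\delta)).$$
Put $\mathcal C(V)=\mathbb E\,K(y_V,y_V')\,\xi_\circ\otimes\xi_\circ'\succeq0$ and $\overline{\mathcal C}=\mathbb E_h\,\mathcal C(\widehat Uh)$. Proposition 5 applies to $(y_{\widehat U},z_{\widehat U})$ and $\overline K$. Combined with the estimate in (6), it gives
$$\|\widehat M-\overline{\mathcal C}_{[a]}\|\lesssim\lambda(\eta+\varphi(\delta)).$$

All the operators $\mathcal C(V)$ are supported on the range of $\Pi$. By Cauchy–Schwarz, $\|\mathcal C(V)-\mathcal C(U)\|\lesssim\lambda\varphi(|U-V|)$. So by (5), $\mathcal C(V)\succeq c\lambda\Pi$ whenever $|U-V|$ is below a small constant.

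Aligning principal vectors gives an $h_0$ with $|\widehat Uh_0-U|\lesssim\delta$. The lower bound therefore holds for $V=\widehat Uh$ on a ball of constant radius about $h_0$. This ball has Haar measure $\gtrsim1$, so $\overline{\mathcal C}\succeq c'\lambda\Pi$.

By Lemma 6, the new block is within $O(\eta+\varphi(\delta))$ of its target. Here $\widehat M$ is extended by zero to $(\mathbb R^d)^{\otimes a}$, which is harmless because the selected eigenvalues are positive. Adding the projectors of the old and new blocks gives the recursion. ∎

## 7. The dependence on $\kappa$ cannot be removed

Take $s=\ell=2$, $W=(w_1,w_2)$ and $0<\varepsilon\le1$. Let $\chi(x)=\operatorname{sign}(|x|-\theta)$, where $\theta$ is the median of $|\langle w_1,z\rangle|$. Define $y\in\{\pm1\}$ by
$$\mathbb E[y\mid z]=\tfrac12\big(\chi(\langle w_1,z\rangle)+\varepsilon\,\chi(\langle w_2,z\rangle)\big).$$
Then $y$ is uniform on $\{\pm1\}$, and $\xi=y\,\mathbb E[yH(z)]$.

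By invariance, $\mathbb E\,\chi(\langle w,z\rangle)H(z)=c_d\,P_{\rm tf}w^{\otimes2}$ for unit $w$. Since $H(z)=\sqrt{d(d+2)/2}\,(zz^\top-I/d)$ and $\sqrt d\langle w,z\rangle$ is asymptotically Gaussian, $c_d$ has a positive limit. Thus
$$\zeta=\tfrac12c_d\,y\operatorname{diag}(1,\varepsilon),\qquad\lambda\asymp1 .$$
Hypothesis (G) holds with $r=1$, $c_\mu=1/2$ and every $\gamma$. Hypothesis (K) holds for $K=yy'$ with all constants equal to $1$. Also $U_0=\operatorname{span}W$ and $\kappa=\varepsilon^2/(1+\varepsilon^2)$.

Take $n=d^2$ and $\gamma=\sqrt d$, with $d$ large and fixed. A bound free of $\kappa$ would give $\operatorname{dist}(\widehat U,W)<1/2$ with probability above $2/3$, for every $\varepsilon$. This would hold both for $W=(e_1,e_2)$ and for $W=(e_1,e_3)$.

These two planes are at distance $1$, so the two success events are disjoint. But the two sample laws are within $n\varepsilon$ in total variation. Letting $\varepsilon\to0$ gives a contradiction. The same example, with $T=1$, shows that Corollary C must also depend on $\kappa$.
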